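\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Cx}{\mathsf{C}}
\newcommand{\0}{\mathsf{0}}

\title{Three-reaction quadratic mass-action systems have at most\\ one limit cycle in each stoichiometric class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
It is known that a mass-action system with three reactions and bimolecular sources has no limit cycle if its targets are at most trimolecular. We remove the restriction on the targets. For any number of species and any target molecularities, each stoichiometric class contains at most one limit cycle, and this cycle is linearly stable. The bound is attained. We also determine all networks in this class that admit a limit cycle, and all that admit a center. In particular, a network admits a limit cycle if and only if it arises, by adding species without changing the rank, from a two-species network with a supercritical Andronov--Hopf bifurcation. This answers two questions of Banaji, Boros and Hofbauer.
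\end{abstract}

\section{Introduction}

Three reactions with bimolecular sources are enough to produce a limit cycle. Two examples from \cite{BBH}, with their mass-action differential equations, are
\begin{align}\label{eq:ex1}
\begin{aligned}2\X&\to3\X+\Y\\ \X+\Y&\to\Y\\ \Y&\to\0\end{aligned}
\qquad\qquad
\begin{aligned}\dot x&=\kappa_1x^2-\kappa_2xy,\\ \dot y&=\kappa_1x^2-\kappa_3y\end{aligned}
\end{align}
and
\begin{align}\label{eq:ex2}
\begin{aligned}2\X&\to4\X+3\Y+\Z\\ \X+\Y&\to\0\\ \Z&\to\X\end{aligned}
\qquad\qquad
\begin{aligned}\dot x&=2\kappa_1x^2-\kappa_2xy+\kappa_3z,\\ \dot y&=3\kappa_1x^2-\kappa_2xy,\\ \dot z&=\kappa_1x^2-\kappa_3z.\end{aligned}
\end{align}
Both admit a supercritical Andronov--Hopf bifurcation, and the second also admits a Bogdanov--Takens bifurcation. They are \emph{quadratic} networks: no source has molecularity above two.

Banaji, Boros and Hofbauer \cite{BBH} proved that three-reaction quadratic systems whose targets are at most trimolecular have no limit cycle, and listed those with a periodic orbit. For arbitrary targets, they found the two-species networks with an Andronov--Hopf bifurcation. They asked whether other two-species networks in this class can have a limit cycle, and whether a three-species network can have a nondegenerate Andronov--Hopf bifurcation that is not inherited from a smaller network.

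Several limit cycles can coexist just outside this class. A quadratic network with four reactions can have two \cite{BBH4}, and three reactions with arbitrary real exponents can give four \cite{BH}. A recent preprint \cite{OAI} bounds the number of limit cycles of a planar polynomial system in terms of its degree, but for degree two any such bound is at least four \cite{Shi}. A planar quadratic system with an invariant line is known to have at most one limit cycle, see \cite{Cop89}. This covers \eqref{eq:ex1}, but most of our systems have no invariant line. Our first result is the sharp bound for the whole class.

\begin{theorem}\label{thm:main}
Consider a three-reaction, quadratic, mass-action system with any number of species and any target molecularities. If a stoichiometric class contains a periodic orbit, then all periodic orbits in this class surround the same equilibrium, and one of the following holds within the class.
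\begin{enumerate}[label=(\alph*)]
\item There is exactly one periodic orbit. It is linearly stable, and the equilibrium is a linearly unstable focus.
\item The equilibrium is a center, and no periodic orbit is isolated.
\end{enumerate}
\end{theorem}

To say which networks realise each alternative, consider the two-species networks
\begin{align}\label{eq:core}
\begin{aligned}2\X&\to(2+c_1)\X+d_1\Y\\ \X+\Y&\to(1+d_2)\Y\\ \Cx&\to\Cx+c_3\X+d_3\Y\end{aligned}
\qquad\text{with}\qquad
\begin{aligned}&\Cx\in\{\X,\Y,\0\},\quad c_1,d_1\geq1,\\ &u=(c_1,-1,c_3)\times(d_1,d_2,d_3)\in\mathbb R^3_+.\end{aligned}
\end{align}
A \emph{lift} of \eqref{eq:core} is a quadratic network of rank two obtained by inserting new nontrivial species, possibly none, into its complexes. A new species has to be consumed, so it occurs in the third source. Hence a lift has at most four species.

\begin{theorem}\label{thm:list}
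For a three-reaction quadratic network with no trivial species, the following hold up to renaming the species.
\begin{enumerate}[label=(\alph*)]
\item It admits a limit cycle if and only if it is a lift of a network \eqref{eq:core} with $\Cx\in\{\Y,\0\}$ and $c_1u_1>c_3u_3$.
\item It admits a center if and only if it is a lift of a network \eqref{eq:core} with $\Cx=\X$, or one of the Lotka--Volterra networks listed in \cite[Lemma 6]{BBH}, or
\begin{align}\label{eq:LVA}
2\X\to(2+c)\X+c(d-j)\Z,\qquad \X+\Y\to(1+d)\Y+j\Z,\qquad \Y+\Z\to\0
\end{align}
with $c\geq1$ and $1\leq j\leq d$.
\end{enumerate}
\end{theorem}

The two-species networks in (a) are those shown to admit a supercritical Andronov--Hopf bifurcation in \cite[Theorem 9]{BBH}, and their lifts inherit a limit cycle by \cite{BBHadd}. The new part of (a) is the converse, which answers both questions above in the negative.

Our main tool is a version of Zhang Zhifen's uniqueness theorem for Li\'enard equations \cite{Zhang}. Applying such theorems to quadratic systems is a classical method, see e.g.\ \cite{Cop89,ZK}. The work lies in finding, for every choice of parameters, coordinates in which the criterion applies.

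The paper is structured as follows. Section~\ref{sec:prelim} collects known facts, and Section~\ref{sec:tools} contains the criterion and a normal form. We analyse the normal form in Sections~\ref{sec:easy} and~\ref{sec:hard}, the latter dealing with the hardest family, which includes \eqref{eq:ex2}. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:concl} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Mass-action systems}

We follow the terminology of \cite{BBH}. In particular, complexes have nonnegative integer coefficients. A network with stoichiometric matrix $\Gamma$, source matrix $\Gamma_l$ and positive rate constants $\kappa$ gives the differential equation $\dot x=\Gamma(\kappa\circ x^{\Gamma_l^\top})$. The \emph{stoichiometric classes} are the intersections of the cosets of $\operatorname{im}\Gamma$ with the nonnegative orthant. A \emph{limit cycle} is a periodic orbit that is isolated in its class. A network \emph{admits} a behaviour if it occurs in some class for some $\kappa$.

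A species is \emph{trivial} if its row of $\Gamma$ vanishes. Its concentration is constant on each class, so it either can be absorbed into the rate constants or switches off a reaction. Two reactions cannot produce a periodic orbit, so we assume from now on that there are no trivial species. A three-reaction system with a periodic orbit then has rank two, and the orbit is positive \cite[Sections 2.4 and 3.1]{BBH}. On the affine plane spanned by the class we obtain a planar quadratic system.

\subsection{Periodic orbits of planar quadratic systems}

Throughout, $\gamma$ is a periodic orbit of a planar quadratic system and $K$ is the compact region bounded by it. It is classical that $K$ is convex and contains exactly one equilibrium \cite{Cop66}. We denote this equilibrium by $O$, and the Jacobian matrix there by $J$.

\begin{lemma}\label{lem:lines}
A line that meets $K$ is not invariant, and contains a point of $K$ where the normal component of the vector field vanishes. The eigenvalues of $J$ are not real. In particular, $\det J>0$, and the off-diagonal entries of $J$ have opposite signs in any coordinates.
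\end{lemma}
\begin{proof}
An invariant line meeting $K$ would contain $\gamma$. By convexity, a line meeting $K$ is either tangent to $\gamma$, or is crossed transversally by $\gamma$ once in each direction. This gives the first claim. On a line through $O$ in the direction of a real eigenvector, the normal component would be a polynomial of degree at most two with a double zero, and could not change sign.
\end{proof}

\subsection{The divergence}

We write $F\sim G$ if $F-G$ is the derivative along the flow of a function that is analytic near $K$. Up to $\sim$, the divergence does not depend on the coordinates, and multiplying the vector field by a positive function multiplies the divergence by that function.

Suppose that $\dv\sim F$ and that $F$ does not change sign in $K$. By the Bendixson--Dulac Test, $F$ vanishes identically. The system then has a positive integrating factor near $K$, so all orbits in a neighbourhood of $K$, except $O$, are periodic. In this case we say that $\gamma$ \emph{belongs to a center}. The alternative we aim for is
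\begin{equation}\tag{U}\label{U}
\tr J>0,\quad\text{$\gamma$ is linearly stable,}\quad\text{and $\gamma$ is the only periodic orbit in $K$.}
\end{equation}

\section{A uniqueness criterion and a normal form}\label{sec:tools}

\subsection{The criterion}

By \emph{projective coordinates} we mean $(r,v)=(\ell_1/\ell_0,\ell_2/\ell_0)$, where $\ell_0,\ell_1,\ell_2$ are linearly independent affine functions and $\ell_0>0$ on $K$. We allow the vector field to be multiplied by a positive analytic function, and use a prime for the derivative along the resulting flow. Suppose that
\begin{align}\label{eq:affine}
r'=F_0(r)+F_1(r)v.
\end{align}
By Lemma~\ref{lem:lines},
\begin{align}\label{eq:null}
F_1(r)\neq0\quad\text{and}\quad\bigl(r,-F_0(r)/F_1(r)\bigr)\in K\qquad\text{for all }r\in r(K).
\end{align}
We call the curve formed by these points the \emph{nullcline}. The following lemma adapts the comparison of divergence integrals in \cite{Zhang} to this setting. All functions in it are analytic.

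\begin{lemma}\label{lem:crit}
Assume \eqref{eq:affine}, and let $r_0=r(O)$. Let $\dv\sim D$, $T=D(O)$ and $D^+=D+\max(0,-T)\,\omega$, where $\omega>0$ on $K$ and $\omega(O)=1$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item there is a function $p$ with $p_v\neq0$ and $p'=(r-r_0)\theta$, where $\theta>0$ on $K$;
\item $\theta$ and $D^+$ are affine in $v$;
\item the restriction $\psi(r)$ of $D^+/p'$ to the nullcline satisfies $\psi_r<0$ on $r(K)\setminus\{r_0\}$.
\end{enumerate}
Then \eqref{U} holds.
\end{lemma}
\begin{proof}
The function $\varphi(r)=(r-r_0)\psi(r)$ is analytic. Since $D^+-\varphi\theta$ is affine in $v$ and vanishes on the nullcline, it is $r'$ times a function of $r$. Thus $D^+\sim\varphi\theta$. Divide the vector field by $\theta$ and use the coordinates $(r,p)$, to get
\[
r'=R(r,p),\qquad p'=r-r_0.
\]
For fixed $r$, $R$ is a nonconstant fractional linear function of $v$. Hence $R_p\neq0$, and $\det J>0$ gives $R_p<0$. In particular, periodic orbits run counterclockwise.

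If $T\leq0$, then $\varphi(r_0)=0$, and $\psi$ is analytic and strictly decreasing. Therefore
\[
\dv\sim(r-r_0)\bigl(\psi(r)-\psi(r_0)\bigr)+T\omega/\theta,
\]
which is negative for $r\neq r_0$. This is impossible. So $T>0$, $\dv\sim\varphi$, and $\psi(r)\to\pm\infty$ as $r\to r_0^\pm$.

By the Poincar\'e--Bendixson Theorem, the orbits leaving $O$ tend to a periodic orbit $\gamma_1\subset K$, the innermost one. It attracts from the inside, so $\oint_{\gamma_1}\varphi\,dt\leq0$. Let $r(\gamma_1)=[r_-,r_+]$. If $\psi(r_-)\leq\psi(r_+)$, then $\varphi-\psi(r_-)p'$ is positive on $(r_-,r_+)$, a contradiction. Hence there are $c\in\mathbb R$ and $r_-<r_1<r_0<r_2<r_+$ with $\psi(r_1)=\psi(r_2)=c$. The function $\tilde\varphi=(r-r_0)(\psi-c)$ is positive on $(r_1,r_2)$, and $\dv\sim\tilde\varphi$. Define
\[
\Omega=\frac{\tilde\varphi}{R}\,dr\quad\text{for }r\in[r_1,r_2],\qquad\qquad\Omega=(\psi-c)\,dp\quad\text{otherwise}.
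\]
The zeros of $R$ with $r\in[r_1,r_2]$ lie strictly inside $\gamma_1$. So, in the part of $K$ near or outside $\gamma_1$, the form $\Omega$ is continuous and piecewise analytic, and it vanishes for $r=r_1,r_2$. Along orbits, $\Omega=\tilde\varphi\,dt$. Moreover, $d\Omega$ equals $\tilde\varphi R_pR^{-2}\,dr\wedge dp$ or $\psi_r\,dr\wedge dp$, and is therefore negative for $r\neq r_1,r_2$.

Let $\pi$ be the return map of $\gamma_1$ on a short segment of $r=r_2$, parametrised by $s$ with $s=0$ on $\gamma_1$ and $s<0$ inside. Let $h(s)$ be the integral of $\Omega$ along the orbit from $s$ to $\pi(s)$. As $\Omega$ vanishes on the segment, Stokes' Theorem gives $h_s(0)=\oint_{\gamma_1}d\Omega(\Phi_s,\Phi_t)\,dt$, where $\Phi(s,t)$ is the solution starting at $s$. Since $\Phi_s$ points outwards, $h_s(0)<0$. By Liouville's formula,
\[
\log\pi_s(s)=h(s)+\Upsilon(\pi(s))-\Upsilon(s)
\]
for an analytic function $\Upsilon$. If $\pi_s(0)=1$, then $\pi_{ss}(0)=h_s(0)<0$. This gives $\pi(s)<s$ for small $s<0$, although $\gamma_1$ attracts from the inside. Hence $\gamma_1$ is linearly stable.

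For any other periodic orbit $\gamma_2\subset K$, Stokes' Theorem gives $\oint_{\gamma_2}\Omega<\oint_{\gamma_1}\Omega<0$, so $\gamma_2$ is linearly stable too. If $\gamma\neq\gamma_1$, an orbit starting just outside $\gamma_1$ would tend in backward time to a periodic orbit in $K$ that is not attracting. Thus $\gamma=\gamma_1$.
\end{proof}

In all applications but the last, $p$ is a function, with nonzero derivative, of an affine function. The condition $p_v\neq0$ then follows from the rest of (i). Otherwise $p$ would be constant on a line $r=r_1$ meeting $K$, so that $p'$ and $r'$ would have the same zeros on it. By \eqref{eq:null} this forces $r_1=r_0$, and then the line is invariant, contradicting Lemma~\ref{lem:lines}.

\subsection{The normal form}\label{subsec:normal}

Let $\gamma$ now be a periodic orbit of a three-reaction quadratic system with rates $v_1,v_2,v_3$. As in \cite[Lemma 4]{BBH}, the Dulac function $(x_1\cdots x_n)^{-1}$ gives
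\[
\dv\sim\sum_{i,j}\Gamma_{ij}\bigl((\Gamma_l)_{ij}-1\bigr)\frac{v_j}{x_i}.
\]
If no reaction with a source $2\X_i$ produces $\X_i$, no term is positive, and $\gamma$ belongs to a center. The networks for which this happens are listed in \cite[Lemma 6]{BBH}.

From now on, the first reaction has source $2\X$ and produces $\X$, and the second consumes $\X$. The sources are not collinear \cite[Lemma 3]{BBH}. So the second source is $\X+\Y$ or $\X$, and the row of $\X$ in $\Gamma$ is $(c_1,-1,c_3)$. The rates at $O$ form a positive vector $u\in\ker\Gamma$. Divide each concentration by its value at $O$. The rates become $u_1x^2$, $u_2xy$ and $u_3\nu$, and there are three types:
\begin{center}
\begin{tabular}{c|l|c}
type & third source & $\nu$\\ \hline
L & $\X+\Z$ or $\X$ & $xz$\\
A & $\Y+\Z$ or $\Y$ (the second source being $\X+\Y$) & $yz$\\
B & $\Z+\W$, $2\Z$, $\Z$ or $\0$ & $zw$
\end{tabular}
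\end{center}
The variable of an absent species is the constant $1$, except that $w=z$ for the source $2\Z$. There are no further species, since every species is consumed in some reaction. The class has affine coordinates $(q_1,q_3)$, centred at $O$, in which
\begin{align}\label{eq:normal}
\begin{aligned}\dot q_1&=x^2-xy,\\ \dot q_3&=\nu-xy,\end{aligned}\qquad\qquad
\begin{aligned}x&=1+a_1q_1+a_3q_3,& z&=1+e_1q_1-e_3q_3,\\ y&=1+b_1q_1+b_3q_3,& w&=1+f_1q_1-f_3q_3.\end{aligned}
\end{align}
Here $a_j=c_ju_j/\bar x$ for $j=1,3$, where $\bar x$ is the original concentration of $\X$ at $O$. The other coefficients come from the other rows of $\Gamma$ in the same way. We put
\[
a_2=a_1+a_3,\qquad m=a_1-b_1-b_3,\qquad\delta=a_3b_1-a_1b_3,\qquad T=\tr J,\qquad T^+=\max(T,0).
\]
A reaction can consume only the species in its source. Hence
\[
a_1,a_2>0,\quad b_1\geq0,\quad0\leq e_1\leq e_3,\quad0\leq f_1\leq f_3,
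\]
and also $a_3\geq0$ in types A and B, and $b_3\geq0$ in types L and B. From \eqref{eq:normal},
\begin{align}\label{eq:trdet}
\begin{aligned}
&\text{L:}&T&=m-e_3,&\det J&=\delta-e_3(a_1-b_1)-e_1(a_3-b_3),\\
&\text{A:}&T&=a_1-a_3-b_1-e_3,&\det J&=\delta-e_3(a_1-b_1)-e_1(a_3-b_3),\\
&\text{B:}&T&=m-a_3-e_3-f_3,&\det J&=2\delta-(e_3+f_3)(a_1-b_1)-(e_1+f_1)(a_3-b_3).
\end{aligned}
\end{align}
The integrality of the targets enters through the next observation.

\begin{lemma}\label{lem:integer}
Suppose that the type is A or B, that $a_3>0$, and that the third source is not $2\Z$. Then $e_1=e_3$ and $f_1=f_3$. In type A, moreover, $b_3<0$ implies $b_1>0$.
\end{lemma}
\begin{proof}
Since $c_3\geq1$, we have $u_2=c_1u_1+c_3u_3>u_3$. The row of $\Z$ or $\W$ is $(i,j,-1)$ with integers $i,j\geq0$ and $iu_1+ju_2=u_3$. Thus $j=0$, which is the first claim. If $b_3<0=b_1$, the row of $\Y$ is $(0,j,-1)$ with $ju_2=u_3$, which is impossible.
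\end{proof}

\section{The analysis of the three types}\label{sec:easy}

\subsection{Type L}

\begin{lemma}\label{lem:L}
In type L, $\gamma$ belongs to a center, $\delta>0$ and $b_1>0$.
\end{lemma}
\begin{proof}
After division by $x$ the system is linear, so $\gamma$ belongs to a center and $T=0$. Hence $a_1-b_1=b_3+e_3\geq0$ and
\[
0<\det J=(a_3-b_3)(b_1-e_1)-(b_3+e_3)^2.
\]
If both factors in the first term were negative, then, as $-a_3<a_1$, their product would be less than $(b_1+2b_3+e_3)(e_3-b_1)\leq(b_3+e_3)^2$. So $a_3>b_3$. Now \eqref{eq:trdet} gives $\delta>0$, and hence $b_1>0$.
\end{proof}

\subsection{Type A}

\begin{lemma}\label{lem:A}
In type A, if $a_3=b_1=0$, then $\gamma$ belongs to a center and the network is of the form \eqref{eq:LVA}. Otherwise \eqref{U} holds, $a_1>a_3$, $\delta>0$ and $b_1>0$.
\end{lemma}
\begin{proof}
Since $\dot q_1=x(x-y)$, $\dot q_3=y(z-x)$ and $\det J\neq0$, the functions $x,y,z$ are linearly independent. Let $Y=y/x$ and $Z=z/x$, and divide the vector field by $x$. Then
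\begin{align*}
Y'&=(a_1Y-b_1)(Y-1)+(b_3-a_3Y)Y(Z-1),\\
Z'&=(a_1Z-e_1)(Y-1)-(e_3+a_3Z)Y(Z-1),\\
D&=T-(a_2+e_3)(Y-1)+b_3(Z-1).
\end{align*}
We take $\omega=1$ in Lemma~\ref{lem:crit}. By Lemma~\ref{lem:lines},
\begin{align}\label{eq:focusA}
(a_3-b_3)(a_1-e_1)>0.
\end{align}

\noindent\textbf{Case $a_3=b_1=0$.} Here $x'/x=a_1(1-Y)$ and $y'/y=b_3(Z-1)$, so $D\sim T$. Thus $\gamma$ belongs to a center and $T=0$, i.e., $a_1=e_3$. By \eqref{eq:focusA}, $e_1<e_3$ and $b_3<0$. Therefore the rows of $\X$, $\Y$, $\Z$ are $(c,-1,0)$, $(0,d,-1)$, $(i,j,-1)$ with $i\geq0$ and $j\geq1$. Rank two means $i=c(d-j)$, which gives \eqref{eq:LVA}.

\medskip\noindent\textbf{Case $a_3b_3\leq0$ and $(a_3,b_1)\neq(0,0)$.} Let $\ell=a_3/(a_3-b_3)\in[0,1]$. The positive function $\eta=\ell y+(1-\ell)x$ depends only on $q_1$. Take $(r,v)=(Y,Z)$ and $p=-\int dq_1/\eta$. Then
\[
p'=\frac{Y-1}{\ell Y+1-\ell},\qquad\psi=\text{const}+\frac{T^+}{Y-1}-\ell(a_2+e_3)Y+\frac{(1-\ell)b_1}{Y},
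\]
and Lemma~\ref{lem:crit} applies.

\medskip\noindent\textbf{Case $a_3,b_3>0$.} By Lemma~\ref{lem:integer}, $e_1=e_3=:e$, and so
\[
Z'=e-a_1Z+YZ(a_2-e-a_3Z).
\]
By \eqref{eq:null}, both $a_2-e-a_3Z$ and $a_1Z-e$ have the sign of $a_1-e$ throughout $K$. If this sign is negative, then
\[
D-2x'/x-y'/y=Y(a_2-e-2a_3Z)-b_1/Y<0,
\]
which is impossible. So it is positive, and $a_3>b_3$ by \eqref{eq:focusA}. The positive function $\eta=a_1z-ex$ depends only on $q_3$. Take $(r,v)=(Z,Y)$ and $p=\int dq_3/\eta$. Then $p'=Y(Z-1)/(a_1Z-e)$ and
\[
\psi=T^+\Bigl(\frac{a_1-e}{Z-1}+a_1-e-a_3Z\Bigr)-(a_2+e)(e+a_3Z)+b_3Z(a_2-e-a_3Z).
\]
Hence $\psi_Z\leq-a_3(a_2+e)+b_3a_2<0$, and Lemma~\ref{lem:crit} applies.

\medskip In the last two cases \eqref{U} holds, so $T>0$. Thus $a_1$ exceeds $a_3$, $b_1$ and $e_1$. Then $a_3>b_3$ by \eqref{eq:focusA}, and $\delta>0$ by \eqref{eq:trdet}. If $b_1=0$, we would have $a_3>0$ and $b_3<0$, contradicting Lemma~\ref{lem:integer}.
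\end{proof}

\subsection{Type B}

The proof of the next lemma relies on Lemma~\ref{lem:hard}, which is proved in Section~\ref{sec:hard}.

\begin{lemma}\label{lem:B}
In type B, \eqref{U} holds, $a_1>a_3$, $\delta>0$ and $b_1>0$.
\end{lemma}
\begin{proof}
We have
\begin{align}\label{eq:divB}
\dv-\dot x/x=mx-e_3w-f_3z-a_3zw/x.
\end{align}
If $m\leq0$, every term must vanish, and then $\det J=-2a_1b_3\leq0$. So $m>0$. Hence $a_1-b_1>0$ and $(a_1-b_1)+(a_3-b_3)>0$, and \eqref{eq:trdet} gives $2\delta\geq\det J>0$. In particular $a_3,b_1>0$. It remains to prove \eqref{U}, since $T>0$ implies $a_1>a_3$.

\medskip\noindent\textbf{Case $z\equiv w$.} Since $\dot q_1-\dot q_3=x^2-z^2$ and $\det J\neq0$, the functions $x,y,z$ are linearly independent. Take $(r,v)=(x/z,y/z)$ and divide the vector field by $z$. Then \eqref{eq:affine} holds, and by \eqref{eq:divB} we may take $D=mr-2e_3-a_3/r$ and $\omega=r$. Let $e_2=e_3-e_1\geq0$. The positive function $\eta=e_2x+a_2z$ depends only on $q_1-q_3$, and $p=\int d(q_1-q_3)/\eta$ satisfies $p'=(r^2-1)/(e_2r+a_2)$. If $e_2>a_2$, then, as $0<m<a_2$,
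\[
D-me_2p'=m\,\frac{a_2r+e_2}{e_2r+a_2}-2e_3-\frac{a_3}r<e_2-2e_3<0,
\]
which is impossible. So $e_2\leq a_2$, and Lemma~\ref{lem:crit} applies with
\[
\psi=\text{const}+\frac{a_2a_3}{r}+\frac{T^+(a_2+e_2)}{2(r-1)}+\frac{(T^++4e_3)(a_2-e_2)}{2(r+1)}.
\]

\noindent\textbf{Case $z\not\equiv w$.} By Lemma~\ref{lem:integer}, $e_1=e_3$ and $f_1=f_3$. After exchanging $z$ and $w$ if necessary, and rescaling time, we have $e_3=1$ and $f_3=Q\in[0,1)$. The affine function $a_2y-(b_1+b_3)x$ depends only on $q_1-q_3$, so it equals $\alpha z+\beta w$ for some $\alpha,\beta\in\mathbb R$. Eliminating $y$ gives \eqref{eq:hard} below with $a=a_3$, and Lemma~\ref{lem:hard} applies.
\end{proof}

\section{The analysis of systems with third source \texorpdfstring{$\Z$ or $\Z+\W$}{Z or Z+W}}\label{sec:hard}

In this section we study
\begin{align}\label{eq:hard}
\dot x=mx^2-x(\alpha z+\beta w)+azw,\qquad\dot z=x^2-zw,\qquad w=Qz+1-Q,
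\end{align}
where $a,m>0$, $0\leq Q<1$ and $\alpha+\beta=m+a$.

\begin{lemma}\label{lem:hard}
Every periodic orbit of \eqref{eq:hard} that lies in $x,z>0$ and surrounds the equilibrium $x=z=1$ satisfies \eqref{U}.
\end{lemma}

The proof occupies the rest of the section. We apply Lemma~\ref{lem:crit} in three different coordinate systems, and exclude the remaining parameters by a reflection argument.

\subsection{Setting}

Let $Z=z/x$ and $W=w/x$, so that $W-QZ=(1-Q)/x>0$ on $K$. After division by $x$,
\begin{align*}
Z'&=1-mZ+\alpha Z^2-WZ(1-\beta+aZ),\\
W'&=Q-mW+\beta W^2+ZW(\alpha-Q-aW),\\
D^+&=T^+-(\alpha+Q)(Z-1)-(\beta+1)(W-1),
\end{align*}
where we took $\omega=1$. Put $A=\alpha-a$ and $B=\beta-a$. Then
\[
J=\begin{bmatrix}A-1&B-1\\A-Q&B-Q\end{bmatrix},\qquad T=A+B-1-Q,\qquad\det J=(1-Q)(A-B).
\]
Lemma~\ref{lem:lines} gives $A>B$, and then $A>Q$ and $B<1$. Since $\alpha>\beta$ and $\alpha+\beta>0$, we have $\alpha>0$ and
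\[
k:=\beta/\alpha\in(-1,1).
\]
If $k>0$, there is a second equilibrium $O_*\notin K$ at $(Z,W)=(k,1/k)$. Applying \eqref{eq:null} to $Z$ and to $W$, we find that throughout $K$
\begin{align}\label{eq:range}
1-\beta+aZ>0,\qquad\alpha-Q-aW>0,\qquad Z>k,\qquad kW<1.
\end{align}
(The last two are trivial if $k\leq0$.) On the nullclines of $Z$ and of $W$, respectively,
\[
1-kW=\frac{(Z-k)(1-BZ)}{Z(1-\beta+aZ)}\qquad\text{and}\qquad Z-k=\frac{(1-kW)(AW-Q)}{W(\alpha-Q-aW)}.
\]
Hence also $1-BZ>0$ and $AW-Q>0$ on $K$. For $k>0$ we put
\begin{align}\label{eq:S}
\Delta=\frac1k-1,\qquad h_1=Qk-B,\qquad h_2=A-\frac1k,\qquad S=D^+(O_*)=T^+-\Delta(1-Qk).
\end{align}
Note that $h_2-h_1=T-\Delta(1-Qk)\leq S$, with equality if $T\geq0$.

\subsection{Two applications of the criterion}

The function $\zeta=x-Bz$ is positive on $K$ and satisfies $\dot\zeta=\alpha(x-kw)(x-z)$. With $(r,v)=(Z,W)$ and $p=-\alpha^{-1}\log\zeta$, we get $p'=(1-kW)(Z-1)/(1-BZ)$ and
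\begin{align*}
\psi&=\frac{D^+Z(1-\beta+aZ)}{(Z-1)(Z-k)}\\
&=\text{const}-a(\alpha+Q)Z+\frac{T^+(1-B)}{(1-k)(Z-1)}+\frac{\bigl(kT^+-(1-k)(1-Qk)\bigr)(kA-1)}{(1-k)(Z-k)}.
\end{align*}
The last numerator is positive if $k\leq0$, and equals $k^2Sh_2$ if $k>0$. So \eqref{U} holds unless $k>0$ and $Sh_2<0$. From here on, $k>0$.

The function $\zeta=Az-x$ satisfies $\dot\zeta=\alpha(z-kx)(x-w)$, and $\eta=Aw-Qx=Q\zeta+A(1-Q)$ is positive on $K$. With $(r,v)=(W,Z)$ and $p=-\beta^{-1}\int d\zeta/\eta$, we get $p'=(Z-k)(W-1)/(k(AW-Q))$ and
\begin{align}\label{eq:psi2}
\psi=\frac{D^+W(\alpha-Q-aW)}{(W-1)(1/k-W)}=\text{const}-a(\beta+1)W+\frac{T^+(A-Q)}{\Delta(W-1)}+\frac{Sh_1}{k^2\Delta(W-1/k)}.
\end{align}
So \eqref{U} holds if $Sh_1\geq0$. Two cases remain: $S>0$ with $h_1,h_2<0$, and $S<0$ with $h_1,h_2>0$.

\subsection{The case \texorpdfstring{$S>0$ and $h_1,h_2<0$}{S>0}}

We show that this case does not occur, by comparing the two halves of $\gamma$ in the manner of Filippov's argument for Li\'enard equations. Here $T>0$, so $S=h_2-h_1$. The functions $U=z-kx$ and $V=x-kw$ are positive on $K$. Let
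\[
l_1=a+Qk=\beta+h_1,\qquad l_2=1+ak=\beta-kh_2,
\]
so that $0<l_1<l_2$. We use the affine coordinates $\eta=l_1U+l_2V$ and $\sigma=V-U$. From $\dot x+a\dot z=\alpha x\sigma$ and $\dot z=xV-U(x-V)/k$ we obtain, after division by $x$,
\[
\eta'=l\sigma,\qquad\sigma'=F(\eta,\sigma):=\Delta\eta+S\sigma-\frac{(\eta-l_2\sigma)(\eta+l_1\sigma)}{k(l_1+l_2)x},
\]
where $l=\alpha l_2-\beta l_1>0$. The identity $(1-Qk^2)x=k(1-Q)+V+QkU$ gives $x_\sigma=a/(l_1+l_2)>0$.

Suppose that $\sigma>0$ and $(\eta,\pm\sigma)\in K$. The numerator in $F$ equals $(l_1+l_2)^2UV>0$. It is smaller at $\sigma$ than at $-\sigma$, while $x$ is larger. Hence $F(\eta,\sigma)>F(\eta,-\sigma)$. Likewise, $F_\sigma(\eta,0)>0$ in $K$.

The orbit $\gamma$ consists of two graphs $\sigma_-(\eta)<0<\sigma_+(\eta)$ over an interval $(\eta_-,\eta_+)$, and their common endpoints. Let $h=\sigma_++\sigma_-$. At each zero of $h$ in this interval,
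\[
h_\eta=\frac{F(\eta,\sigma_+)-F(\eta,-\sigma_+)}{l\sigma_+}>0.
\]
Near the endpoints, $\gamma$ is given by
\[
\eta=\eta_\pm+\frac{l}{2F}\sigma^2-\frac{lF_\sigma}{3F^2}\sigma^3+O(\sigma^4),
\]
with $F\neq0$ and $F_\sigma>0$ evaluated at $(\eta_\pm,0)$. The cubic coefficient is negative, so $h>0$ near $\eta_-$ and $h<0$ near $\eta_+$. Thus $h$ has a zero with $h_\eta\leq0$, a contradiction.

\subsection{The case \texorpdfstring{$S<0$ and $h_1,h_2>0$}{S<0}}

\noindent\textbf{Step 1: a better bound on $W$.} The equilibria at infinity lie in the directions $x=\ell z$, where $\ell$ is a root of
\begin{align}\label{eq:P}
\begin{aligned}
P(\ell)&=\ell^3-m\ell^2+(\alpha+\beta Q-Q)\ell-aQ\\
&=(\ell^2-Q)(\ell-B)-\alpha(\ell-1)(\ell-Qk)\\
&=(\ell^2-Q)(\ell-A)-\beta(\ell-1/k)(\ell-Q).
\end{aligned}
\end{align}
As $P(1)>0>P(1/k)$, there are roots $1<\lambda_2<1/k<\lambda$, and the third root is less than $1$. In particular $P_\ell(\lambda)>0$. Put $M=\lambda-B>0$ and $\tau_1=a/(\lambda\lambda_2)$. By Vieta's formulas,
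\[
P^*(\tau):=Q^2\tau^3-mQ\tau^2+(\alpha+\beta Q-Q)\tau-a=(\tau-\tau_1)(\lambda_2-Q\tau)(\lambda-Q\tau).
\]
From $P^*(k)=-h_1(1-Qk^2)$ and $\lambda_2<1/k$ we get $\tau_1-k>kh_1/(\lambda-Qk)$, i.e., $k/\tau_1<1-h_1/M$. At the point of $K$ where $W$ is largest, we have $W>1$ and $W'=0$, and therefore
\[
W^3P^*(1/W)=(W-QZ)W(\alpha-Q-aW)>0.
\]
Thus $W<1/\tau_1$ on $K$, and so $1-kW>h_1/M$. The second inequality in \eqref{eq:range} reads $1-kW>h_1/a$. Multiplying these two bounds, we see that the function \eqref{eq:psi2} satisfies
\[
\psi_W\leq-a(\beta+1)+\frac{|S|h_1}{\Delta(1-kW)^2}<-a(\beta+1)+\frac{a|S|M}{\Delta h_1}.
\]
Hence \eqref{U} holds unless
\begin{align}\label{eq:fail}
|S|M>(\beta+1)\Delta h_1,
\end{align}
which we assume from now on.

\medskip\noindent\textbf{Step 2: consequences of \eqref{eq:fail}.} Let
\[
s_0=\frac{\lambda-1}{\lambda-Q},\qquad\rho=\frac k{s_0},\qquad\epsilon_1=\frac{h_1}M,\qquad\epsilon_2=\frac{h_2}{\lambda-1/k}.
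\]
Since $\lambda+1/s_0=(\lambda^2-Q)/(\lambda-1)$, the last two lines of \eqref{eq:P} at $\ell=\lambda$ give
\begin{align}\label{eq:alpha}
\alpha(1-\epsilon_1)=\lambda+1/s_0,\qquad\rho=(1-\epsilon_1)(1-\epsilon_2).
\end{align}
By \eqref{eq:S}, $|S|\leq\Delta(1-Qk)$, so \eqref{eq:fail} implies $\epsilon_1<(1-Qk)/(\beta+1)$. Further, $|S|\leq h_1-h_2$ and $\beta\Delta=A-B$, so \eqref{eq:fail} implies
\[
0<h_2M<h_1\bigl(M-(\beta+1)\Delta\bigr)=h_1(\lambda-A-\Delta)<h_1(\lambda-1/k-\Delta).
\]
Therefore $\epsilon_2<\epsilon_1$ and $\lambda+1>2/k$. By \eqref{eq:alpha}, $\beta=k\alpha>k(\lambda+1)>2$. We conclude that
\begin{align}\label{eq:rho}
0<1-\rho<2\epsilon_1<\tfrac23(1-Qk).
\end{align}

\medskip\noindent\textbf{Step 3: the third coordinate system.} We return to the original time, in which $xD^+$ plays the role of $D^+$. Put $\mu=1/\lambda<k$ and $\chi=1+a\mu$, and
\begin{gather*}
\xi=z-\mu x,\qquad\hat\xi=w-Q\mu x=Q\xi+1-Q,\qquad s=\xi/\hat\xi,\\
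n_1=\alpha-\chi Q,\qquad n_2=\beta-\chi,\qquad n=n_1\xi+n_2\hat\xi,\qquad\vartheta=n_2/n_1.
\end{gather*}
On $K$ we have $\xi,\hat\xi>0$ and $ds/d\xi=(1-Qs)/\hat\xi>0$. By \eqref{eq:range}, $n_1>a\hat\xi/x>0$ and $n_2<a\xi/x$, while $n_2>kh_2>0$. Thus
\[
0<\vartheta<s\quad\text{and}\quad Qs<1\qquad\text{on }K.
\]
Since $P(\lambda)=0$, we have $\dot\xi=\mu nx-\chi\xi\hat\xi$. So \eqref{eq:affine} holds for $(r,v)=(\xi,x)$, and on the curve $\dot\xi=0$
\begin{align}\label{eq:null3}
x=\frac{\lambda\chi\xi\hat\xi}n,\qquad Z=\frac{n_1s+\beta}{\lambda+a},\qquad W=\frac{\alpha+n_2/s}{\lambda+a}.
\end{align}
The values of $s$ at $O$ and $O_*$ are $s_0$ and $s_*=k(\lambda k-1)/(\lambda-Qk)>0$. Evaluating \eqref{eq:null3} at these points gives
\begin{align}\label{eq:n}
n_1s_0=M,\qquad n_2=Ms_*/k>\lambda k-1.
\end{align}
In particular $s_*=\rho\vartheta<\vartheta$, so $s>s_*$ on $K$. Let $\sigma=(x-z)+k(x-w)$, as in the previous subsection. On the nullcline,
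\begin{align}\label{eq:sigma}
\frac\sigma x=-\frac{n_1(s-s_0)(s-s_*)}{(\lambda+a)s}\qquad\text{and}\qquad\chi\dot x=\dot x+a\dot z=\alpha x\sigma.
\end{align}

For fixed $\xi$, $\dot x$ is a quadratic polynomial in $x$ with leading coefficient $\mu(\lambda^2-Q)$. Let $E(\xi)>0$ solve $E_\xi/E=-(\lambda^2-Q)/n$. Then the time derivative of $Ex$ is affine in $x$. So it equals $G(\xi)+G_1(\xi)\dot\xi$, where $G$ is the value of $E\dot x$ on the nullcline. The function $p=\int G_1\,d\xi-Ex$ has $p_x\neq0$ and $\dot p=-G(\xi)$. By \eqref{eq:sigma}, conditions (i) and (ii) of Lemma~\ref{lem:crit} hold, and
\[
\psi=-\frac{n}{\lambda E\xi\hat\xi}\,H(s),\qquad\text{where }H=\frac{xD^+}{\alpha\sigma}\text{ on the curve \eqref{eq:null3}}.
\]
Here $H$ is a quotient of quadratic polynomials, with $H(0)=1+1/\beta$ and $H(\infty)=1+Q/\alpha$. Since $D^+(O)\geq0>D^+(O_*)$, neither of its residues is positive. Thus
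\[
H=1+\frac Q\alpha-\sum_{j\in\{0,*\}}\frac{R_js_j}{s-s_j},\qquad R_0,R_*\geq0,\qquad R_0+R_*=\frac{1-Qk}\beta.
\]

\medskip\noindent\textbf{Step 4: monotonicity of $\psi$.} With $g=(\lambda^2-Q)/n_1$, let
\[
L:=\hat\xi\,\frac{d}{d\xi}\log\frac{n}{E\xi\hat\xi}=\frac{g-Qs-\vartheta/s}{s+\vartheta}.
\]
The numerator equals $P_\ell(\lambda)/n_1+(1-Qs)(1-\vartheta/s)$, so $L>0$. The inequality $\psi_\xi<0$ is equivalent to $LH+(1-Qs)H_s>0$, that is, to
\begin{align}\label{eq:goal}
\sum_{j\in\{0,*\}}R_jN_j<1+\frac Q\alpha,\qquad\text{where }N_j=\frac{s_j}{s-s_j}\Bigl(1-\frac{1-Qs}{L(s-s_j)}\Bigr).
\end{align}
If $s<s_j$, then $N_j<0$. If $s>s_j$, then with $\tau=(1-Qs)/(s-s_j)>0$,
\[
N_j=\frac{s_j(Q+\tau)(1-\tau/L)}{1-Qs_j}\leq\frac{s_j(Q+L/4)}{1-Qs_j},\qquad\text{and}\qquad s_jL<g-Qs_j-Q\vartheta.
\]
By \eqref{eq:n}, $n_1(\lambda s_0-g+Q\vartheta)=Q(1+n_2)-\lambda B\geq\lambda h_1>0$, so $g-Q\vartheta<\lambda s_0$. Using $s_j\leq s_0$, then $5Qs_0<4+\lambda s_0$, and then \eqref{eq:alpha}, we obtain in both cases
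\[
N_j<\frac{(3Q+\lambda)s_0}{4(1-Qs_0)}<\frac{1+(\lambda+Q)s_0}{3(1-Qs_0)}<\frac{(\alpha+Q)s_0}{3(1-Qs_0)}.
\]
Consequently
\[
\sum_jR_jN_j<\Bigl(1+\frac Q\alpha\Bigr)\frac{1-Qk}{3(\rho-Qk)},
\]
and the last fraction is less than $1$ by \eqref{eq:rho}. This proves \eqref{eq:goal}, so Lemma~\ref{lem:crit} applies. The proof of Lemma~\ref{lem:hard} is complete.\qed

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If no reaction with a source $2\X_i$ produces $\X_i$, then (b) holds by \cite[Lemma 6]{BBH}, which shows that the class has a global center. Otherwise we use \eqref{eq:normal}. The positive equilibria are zeros of $\dot q_3$ on the line $x=y$, where $\dot q_3$ is a polynomial of degree at most two. At each of them, the Jacobian determinant is a fixed constant times $x$ times the derivative of this polynomial. Hence at most one has positive determinant, and all periodic orbits in the class are nested around it.

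By Lemmas~\ref{lem:L}, \ref{lem:A} and~\ref{lem:B}, either every periodic orbit belongs to a center, which gives (b), or every periodic orbit satisfies \eqref{U}. In the latter case none can enclose another, which gives (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
Let $c$ and $d$ be the rows of $\X$ and $\Y$ in $\Gamma$. The conditions $b_1>0$ and $a_1>a_3$ mean $d_1\geq1$ and $c_1u_1>c_3u_3$. The condition $\delta>0$ means that the second entry of $c\times d$ is positive, so that $c\times d$ is a positive multiple of the positive vector $u\in\ker\Gamma$. Thus necessity in both parts follows from Section~\ref{subsec:normal} and Lemmas~\ref{lem:L}, \ref{lem:A} and~\ref{lem:B}.

Conversely, take a lift as in (a) or (b). Any positive point $(\bar x,\bar y,\ldots)$ is an equilibrium with rates $u$ for suitable rate constants. Fix $\bar x$, and let the concentrations of the added species be large, so that the $e_j$ and $f_j$ are small. By \eqref{eq:trdet}, $T$ crosses zero transversally as $\bar y$ varies, at a point where $\det J>0$. For \eqref{eq:LVA} the same happens if we fix $\bar x$, take $\bar y$ small, and vary $\bar z$. Indeed, $T=a_1-e_3$, and $\det J=|b_3|(e_3-e_1)-a_1^2$ when $T=0$. In each case, Hopf's theorem \cite{MM} yields a periodic orbit for some parameters. By Lemmas~\ref{lem:L}, \ref{lem:A} and~\ref{lem:B}, it is a limit cycle for the networks in (a), and belongs to a center for those in (b). The remaining networks in (b) admit a center by \cite[Lemma 6]{BBH}.
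\end{proof}

\begin{corollary}\label{cor:six}
Up to renaming the species, exactly six three-reaction, quadratic, tetramolecular networks with no trivial species admit a limit cycle:
\begin{align*}
&2\X\to3\X+\Y,&&\X+\Y\to j\Y,&&\Y\to\0&&(j=1,2,3,4),\\
&2\X\to3\X+\Y,&&\X+\Y\to j\Y+j\Z,&&\Y+\Z\to\0&&(j=1,2).
\end{align*}
\end{corollary}
\begin{proof}
In Theorem~\ref{thm:list}(a), the first target must be $3\X+\Y$. Then $u_3=1+d_2\geq1$, and $c_1u_1>c_3u_3$ reads $-d_3>c_3(1+2d_2)$. This forces $d_3=-1$, $c_3=0$ and $\Cx=\Y$. Thus $u=(1,1,j)$ with $j=1+d_2$, and the row of an added species is $(0,j,-1)$.
\end{proof}

\section{Conclusions}\label{sec:concl}

With three reactions and bimolecular sources, raising the target molecularities never produces an unstable limit cycle, or a second limit cycle in the same class. In particular, subcritical Andronov--Hopf bifurcations, Bautin bifurcations and folds of limit cycles cannot occur. The four reactions of the Bautin network in \cite{BBH4} are therefore the minimum for a quadratic network, whatever the number of species and the targets.

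Theorem~\ref{thm:list}(a) contains \cite[Theorem 1]{BBH}, because the first target in \eqref{eq:core} has molecularity at least four. Theorem~\ref{thm:list} also decides the example left open in \cite[Section 6]{BBH}, namely
\[
2\X\to3\X+2\Y,\qquad\X+\Y\to\0,\qquad\Y\to\X+\Y.
\]
Here $u=(1,2,1)$ and $c_1u_1=c_3u_3$, so there is no periodic orbit for any rate constants.

We have not determined the exact set of rate constants and classes for which the limit cycle exists. Also, Lemma~\ref{lem:integer} uses that the targets have integer coefficients, and we make no claim about networks with real stoichiometry.

\end{document}
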